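\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}
\newcommand{\trans}{^{\top}}

\title{A short proof of reference posterior propriety\\ in Gaussian Process modeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of \citet{Mur21} states that, for Gaussian Process models with a
Squared Exponential, Rational Quadratic or Mat\'ern ($\nu\geqslant1$) kernel,
the reference posterior is proper whenever the observations avoid a certain
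hyperplane. This paper gives a short and elementary proof. The posterior
density is bounded by a multiple of the speed of a normalized Cholesky factor.
That speed is integrable, because the entries of the factor are bounded and
eventually monotone. No tail rate of the prior or of the likelihood is needed,
and one argument covers all the usual isotropic kernels, rough or smooth.
\end{abstract}

\section{Introduction}

A Gaussian process model for an unknown function typically has three kinds of
parameters: trend coefficients, a variance and a correlation length $\theta$.
Little is usually known about $\theta$ in advance, which makes default priors
attractive. Such priors tend to have infinite mass, so one has to check that
the posterior can be normalized.

\citet{BDOS01} showed that several common choices fail this check, and they
recommended the reference prior. Their analysis was carried over to product
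kernels by \citet{Pau05}, to models with a nugget effect by \citet{RSH12} and
\citet{KP12}, and to both at once by \citet{GWB18}.

\citet{Mur21} observed that these arguments rest on a nonsingularity assumption
that smooth kernels violate. His main result, Theorem~4.4, is that for Squared
Exponential, Rational Quadratic and Mat\'ern kernels with $\nu\geqslant1$, the
reference posterior is proper for all observation vectors outside a hyperplane.
\citet{DOH23} and \citet{GDO25} refer to that paper for the smooth case, and we
know of no other proof.

The purpose of this article is to prove that theorem simply. Earlier proofs
estimate the prior and the likelihood separately and then compare the rates,
case by case. We bound their product. In terms of a suitable matrix $R_\theta$
of norm one, the prior is at most $2\|R_\theta'R_\theta^{-1}\|$, while the
likelihood carries the factor $\det R_\theta$. The determinant cancels the
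inverse, and it only remains to see that the curve $\theta\mapsto R_\theta$ has
finite length.

Several ingredients are borrowed. The reduction to contrasts goes back to
\citet{Har74}, and was applied to reference priors by \citet{DO07},
\citet{RSH12} and \citet{Mur21}. The role of the hyperplane, which is to give
the quadratic form in the likelihood its largest possible order, is the same as
in Lemma~4.2 of \citet{Mur21}. Our monotonicity lemma is an easy case of the
theory of Hardy fields \citep{Har10,Ros83}, and deducing finite length from
monotonicity is a familiar step in o-minimal geometry \citep{vdD98}. We prove
all that we use of these. The only outside facts needed about the kernels are
their positive definiteness and classical formulas for Bessel functions.

Section~\ref{Sec:setting} fixes the model. Section~\ref{Sec:scope} reviews the
earlier proofs and points out a gap in the smooth case.
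Section~\ref{Sec:propriety} states the theorem and the steps leading to it, and
Appendix~\ref{App:proofs} contains the whole proof.
Appendix~\ref{App:exceptional}, on which the theorem does not depend, locates
the exceptional observations.

\section{Setting}\label{Sec:setting}

We work in the model of \citet{BDOS01} and \citet{Mur21}. The symbol
$\|\cdot\|$ stands for the Euclidean norm of a vector and the Frobenius norm of
a matrix. A prime on a matrix denotes its derivative in $\theta$.

Fix distinct points $x^{(1)},\dots,x^{(n)}\in\R^r$ and an isotropic correlation
kernel $K$. Thus $K(0)=1$, and for every $\theta>0$ the matrix
\[
\Sigma_\theta=\Big(K\big(\|x^{(i)}-x^{(j)}\|/\theta\big)\Big)_{1\leqslant i,j\leqslant n}
\]
is positive definite. Table~\ref{Tab:kernels} lists the standard examples.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
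\textbf{Kernel} & $K(t)$ for $t>0$ & restriction\\
\hline
Spherical & $(1-\frac32t+\frac12t^3)\,\mathbf 1_{\{t\leqslant1\}}$ & $r\leqslant3$\\
Power Exponential & $\exp(-t^\rho)$ & $0<\rho\leqslant2$\\
Rational Quadratic & $(1+t^2)^{-\nu}$ & $\nu>0$\\
Mat\'ern & $2^{1-\nu}\Gamma(\nu)^{-1}(2\sqrt\nu\,t)^\nu\,\mathcal K_\nu(2\sqrt\nu\,t)$ & $\nu>0$\\
\hline
\end{tabular}
\caption{Correlation kernels. The Squared Exponential kernel is the case
$\rho=2$, and $\mathcal K_\nu$ denotes the modified Bessel function of the
second kind.}
\label{Tab:kernels}
\end{table}

The observation vector $y\in\R^n$ is modeled as
$\mathcal N(H\beta,\sigma^2\Sigma_\theta)$, where $H$ is a known $n\times p$
matrix of rank $p<n$. Terms containing $H$ are dropped when $p=0$. Put $m=n-p$
and, for a square matrix $M$,
\[
V(M)=\Tr(M^2)-\tfrac1m(\Tr M)^2 .
\]
The reference prior of \citet{BDOS01} on $(\beta,\sigma^2,\theta)$ has density
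$\pi(\theta)/\sigma^2$, where
\begin{equation}\label{Eq:prior}
\pi(\theta)=V\big(\Sigma_\theta'\Sigma_\theta^{-1}Q_\theta\big)^{1/2},
\qquad
Q_\theta=I_n-H\big(H\trans\Sigma_\theta^{-1}H\big)^{-1}H\trans\Sigma_\theta^{-1}.
\end{equation}
Let $L_y(\theta)$ be the integral of the Gaussian likelihood against
$d\beta\,d\sigma^2/\sigma^2$. The reference posterior is called \emph{proper} if
\[
\int_0^\infty L_y(\theta)\,\pi(\theta)\,d\theta<\infty .
\]
This integral is positive unless the prior itself vanishes identically, as it
does for instance when $m=1$.

Let $W$ be an $n\times m$ matrix with $W\trans W=I_m$ and $W\trans H=0$, and set
\[
A_\theta=W\trans\Sigma_\theta W,\qquad z=W\trans y .
\]
The following formulas are known \citep[Propositions 2.1 and 2.2]{Mur21}. They
are rederived in Appendix~\ref{App:contrasts}.

\begin{prop}\label{Prop:contrasts}
There is a constant $c>0$, depending only on $n$ and $H$, such that for $z\neq0$
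\[
\pi(\theta)^2=V\big(A_\theta'A_\theta^{-1}\big),
\qquad
L_y(\theta)=c\,(\det A_\theta)^{-1/2}\big(z\trans A_\theta^{-1}z\big)^{-m/2}.
\]
\end{prop}

\section{Scope of the earlier proofs}\label{Sec:scope}

The difficulty lies at $\theta=+\infty$, where $\Sigma_\theta$ tends to the
matrix of ones. \citet{BDOS01} assume that the next term in its expansion is
nonsingular. For a smooth kernel that term is a multiple of the matrix of
squared distances, whose rank is at most $r+2$.

\citet{Mur21} therefore expands further. He bounds the prior by
$O(\theta^{-1})$, using spectral densities for Mat\'ern kernels and a
decomposition of $\R^n$ into subspaces for the others. He bounds the likelihood
by ratios of eigenvalues of $A_\theta$, using iterated Schur complements. He
then distinguishes cases according to the kernel, to whether $\nu$ is an
integer, and to whether the leading term of $A_\theta$ is singular. Twenty
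auxiliary lemmas support the argument. The proof below needs neither these
estimates nor this case analysis.

There is a second reason to want another proof. In the arXiv version of
\citet{Mur21}, which is the version we have examined, Lemma~C.5 bounds the
inverse of a matrix expansion in terms of the null spaces of its coefficients.
This bound enters the proof of Theorem~4.4 there, and it also yields an explicit
sufficient condition for propriety, Theorem~A.5. The following example, checked
in Appendix~\ref{App:example}, contradicts both the lemma and the condition.

\begin{prop}\label{Prop:example}
Take the Squared Exponential kernel, $p=0$, and the points $-1,0,1$ of $\R$.
Then $(\Sigma_\theta^{-1})_{22}\sim\theta^4/2$ as $\theta\to+\infty$, and the
reference posterior is improper for $y=(-1,0,1)\trans$.
\end{prop}

Here the matrix of squared distances has determinant $8$. Lemma~C.5 would
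therefore give $\|\Sigma_\theta^{-1}\|=O(\theta^2)$, and Theorem~A.5 would give
propriety for every nonconstant $y$. Mur\'e's Theorem~4.4 asserts only that some
hyperplane works, and it is true as stated.

\section{Propriety of the reference posterior distribution}\label{Sec:propriety}

For $\rho>0$, let $\mathcal A_\rho$ be the set of functions that agree, for all
small $t>0$, with a finite sum of terms
\begin{equation}\label{Eq:term}
t^a(\log t)^b\,h(t^\rho),
\end{equation}
where $a$ is real, $b$ is a nonnegative integer, and $h$ is a real power series
with positive radius of convergence. Functions that agree for all small $t>0$
are identified. We use two properties of the kernel.
\begin{itemize}
\item[(K1)] On $(0,+\infty)$, $K$ is continuously differentiable and
nonincreasing, and $K(+\infty)=0$.
\item[(K2)] $K\in\mathcal A_\rho$ for some $\rho>0$.
\end{itemize}

Every kernel in Table~\ref{Tab:kernels} has both. For the first three families
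this can be read off the formulas. For Mat\'ern kernels, (K1) holds because
$x^\nu\mathcal K_\nu(x)$ has derivative $-x^\nu\mathcal K_{\nu-1}(x)<0$ and
decays exponentially \citep[9.6.28, 9.7.2]{AS64}. Property (K2) holds because
$x^\nu\mathcal K_\nu(x)$ equals $h_1(x)+x^{2\nu}h_2(x)$ or
$h_1(x)+x^{2\nu}(\log x)h_2(x)$, with $h_1$ and $h_2$ entire
\citep[9.6.2, 9.6.10, 9.6.11]{AS64}. From now on we assume (K1) and (K2).

Let $R_\theta$ be the Cholesky factor of the normalized precision matrix, that
is, the upper triangular matrix with positive diagonal such that
\begin{equation}\label{Eq:R}
R_\theta\trans R_\theta=\frac{A_\theta^{-1}}{\Tr A_\theta^{-1}} .
\end{equation}
It is continuously differentiable in $\theta$, and taking traces gives
$\|R_\theta\|=1$. The first step bounds the posterior density by the speed of
this curve.

\begin{prop}\label{Prop:speed}
If $z\neq0$, then for every $\theta>0$
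\[
L_y(\theta)\,\pi(\theta)\leqslant 2c\,\frac{\|R_\theta'\|}{\|R_\theta z\|^m}.
\]
\end{prop}

The proof is in Appendix~\ref{App:speed}. A bounded curve can only have infinite
length if it oscillates, and the next lemma serves to rule this out.

\begin{lem}\label{Lem:monotone}
The quotients $f/g$ with $f,g\in\mathcal A_\rho$ and $g\neq0$ form a field
$\mathcal F_\rho$. Each element of $\mathcal F_\rho$ is monotone and of constant
sign (positive, negative or zero) on some interval $(0,\varepsilon)$.
\end{lem}

\begin{prop}\label{Prop:length}
The curve $R_\theta$ has finite length:
$\int_0^\infty\|R_\theta'\|\,d\theta<\infty$.
\end{prop}

These are proved in Appendices~\ref{App:monotone} and~\ref{App:length}. In
particular $R_\theta$ has a limit $R_\infty$ as $\theta\to+\infty$, and this
limit supplies the hyperplane.

\begin{thm}\label{Thm:main}
Let $K$ satisfy \textup{(K1)} and \textup{(K2)}; for example, let $K$ be the
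Squared Exponential kernel, any Rational Quadratic kernel or any Mat\'ern
kernel. Then there is a hyperplane $\mathcal H_n$ of $\R^n$ such that the
reference posterior is proper for every $y\in\R^n\setminus\mathcal H_n$. More
precisely, it is proper for every $y$ outside the subspace
$\Ker(R_\infty W\trans)$, whose dimension is at most $n-1$.
\end{thm}

The proof is in Appendix~\ref{App:main}.

\begin{rmq}
A hyperplane has probability zero under every distribution in the model. Some
restriction on $y$ beyond $z\neq0$ is unavoidable, by
Proposition~\ref{Prop:example}. Proposition~\ref{Prop:explicit} gives a
sufficient condition that can be checked without computing $R_\infty$.
\end{rmq}

\section{Conclusion}

The reference prior can have infinite mass only if $R_\theta$ approaches a
singular matrix. Outside a hyperplane of observations, the likelihood then
decays at least as fast as the smallest singular value of $R_\theta$, which is
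the compensation required. This mechanism does not involve the smoothness of the
kernel, the design or the trend, which is why no cases arise.

The argument does not provide the tail rates of the prior that \citet{Mur21}
obtains as secondary results. It also uses the fact that $\theta$ is
one-dimensional. With several correlation lengths or an unknown nugget, the
prior contains several factors $R_\theta^{-1}$, and one determinant need not
cancel them all. We make no claim about those models.

\appendix

\section{Proofs}\label{App:proofs}

The subscript $\theta$ is omitted where no confusion can result.

\subsection{Proof of Proposition \ref{Prop:contrasts}}\label{App:contrasts}

\begin{proof}
The matrices $\Sigma^{-1}Q$ and $WA^{-1}W\trans$ both send $H$ to $0$ and
$\Sigma W$ to $W$. The columns of $H$ and $\Sigma W$ form a basis of $\R^n$,
because $W\trans H=0$ and $W\trans\Sigma W$ is invertible. So the two matrices
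are equal. The formula for $\pi$ now follows from \eqref{Eq:prior} and the
cyclicity of the trace.

As $\beta$ ranges over $\R^p$, the vector $y-H\beta$ ranges over
$\{u:W\trans u=z\}$. Integrating out $\beta$ thus gives, up to a constant
Jacobian, the marginal density $\mathcal N(0,\sigma^2A)$ at $z$. Hence
\[
L_y(\theta)\propto(\det A)^{-1/2}\int_0^\infty(\sigma^2)^{-m/2}
\exp\Big(-\frac{z\trans A^{-1}z}{2\sigma^2}\Big)\frac{d\sigma^2}{\sigma^2},
\]
and rescaling $\sigma^2$ by $z\trans A^{-1}z$ gives the formula for $L_y$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:speed}}\label{App:speed}

\begin{proof}
Write $\tau=\Tr A^{-1}$, so that $A^{-1}=\tau R\trans R$. Let $s$ be the
smallest singular value of $R$. Since $\|R\|=1$, all singular values are at most
$1$, so $\det R\leqslant s$. The factor $\tau$ cancels in the likelihood:
\begin{equation}\label{Eq:L}
L_y(\theta)=\frac{c\,\det R}{\|Rz\|^m}\leqslant\frac{c\,s}{\|Rz\|^m}.
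\end{equation}
Put $X=R'R^{-1}$. Differentiating $A^{-1}=\tau R\trans R$ and multiplying on the
right by $A$ gives
\[
-A'A^{-1}\ \text{ is similar to }\ -A^{-1}A'
=\frac{\tau'}{\tau}I_m+R\trans\big(X+X\trans\big)\big(R\trans\big)^{-1}.
\]
On $m\times m$ matrices, $V$ is unchanged by similarity, by a change of sign,
and by adding a multiple of $I_m$. Therefore
$\pi(\theta)^2=V(X+X\trans)\leqslant\|X+X\trans\|^2$, and
\begin{equation}\label{Eq:pi}
\pi(\theta)\leqslant2\|X\|\leqslant2\|R'\|/s .
\end{equation}
Multiply \eqref{Eq:L} by \eqref{Eq:pi}.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:monotone}}\label{App:monotone}

\begin{proof}
The set $\mathcal A_\rho$ contains the constants and is closed under sums,
products and differentiation. Write a nonzero $f\in\mathcal A_\rho$ with as few
terms \eqref{Eq:term} as possible. After moving a power of $t^\rho$ from $h$
into $t^a$, we have $h(0)\neq0$ in every term. The pairs $(a,b)$ are then
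distinct, since two terms with the same pair could be merged. Among the terms
with the smallest $a$, take the one with the largest $b$. All the others are
negligible compared with it, so $f(t)\sim h(0)\,t^a(\log t)^b$ as $t\to0$.

Thus a nonzero element of $\mathcal A_\rho$ has a constant nonzero sign for
small $t>0$. It follows that the quotients are well defined, form a field, and
have constant sign for small $t>0$. The derivative of $f/g$ is the quotient
$(f'g-fg')/g^2$, so it too has constant sign for small $t>0$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:length}}\label{App:length}

\begin{proof}
\emph{Large $\theta$.} View all matrices as functions of $t=1/\theta$. An entry
of $\Sigma$ is $1$ or $K(\ell t)$ with $\ell>0$, so it lies in $\mathcal A_\rho$
by (K2). The entries of $A^{-1}/\Tr A^{-1}$ therefore lie in $\mathcal F_\rho$.
Gaussian elimination writes this positive definite matrix as $U\trans DU$, with
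$U$ unit upper triangular and $D$ diagonal and positive. It uses only field
operations, so the entries of $U$ and $D$ lie in $\mathcal F_\rho$ as well.

Now $R=D^{1/2}U$. By Lemma~\ref{Lem:monotone} there is a $T>0$ such that, for
$\theta\geqslant T$, each $R_{ij}^2=D_{ii}U_{ij}^2$ is monotone and each
$U_{ij}$ has constant sign. As $R_{ij}$ has the sign of $U_{ij}$, it is monotone
on $[T,+\infty)$. It takes values in $[-1,1]$, so
$\int_T^\infty|R_{ij}'|\,d\theta\leqslant2$.

\emph{Bounded $\theta$.} By (K1), $\Sigma_\theta\to I_n$ as $\theta\to0$. The
matrices $\Sigma_\theta$ with $0<\theta\leqslant T$ thus stay in a compact set
of positive definite matrices. The map $\Sigma\mapsto R$ is smooth on positive
definite matrices, so $\|R'\|\leqslant C\|\Sigma'\|$ on $(0,T]$ for some
constant $C$. Finally $\|\Sigma'\|$ is integrable, because the entries of
$\Sigma_\theta$ are bounded and, by (K1), monotone.
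\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}\label{App:main}

\begin{proof}
By Proposition~\ref{Prop:length}, $R_\theta$ extends continuously to the compact
interval $[0,+\infty]$. We have $R_0=m^{-1/2}I_m$, since $A_\theta\to I_m$ as
$\theta\to0$. We also have $\|R_\infty\|=1$, so $R_\infty W\trans\neq0$ and
$\Ker(R_\infty W\trans)$ lies in a hyperplane $\mathcal H_n$.

Let $y\notin\Ker(R_\infty W\trans)$. Then $R_\infty z\neq0$, and $R_\theta$ is
invertible for $0\leqslant\theta<+\infty$. So $\|R_\theta z\|$ is positive and
continuous on $[0,+\infty]$, and has a minimum $\delta>0$. By
Propositions~\ref{Prop:speed} and~\ref{Prop:length},
\[
\int_0^\infty L_y(\theta)\,\pi(\theta)\,d\theta
\leqslant\frac{2c}{\delta^m}\int_0^\infty\|R_\theta'\|\,d\theta<\infty.\qedhere
\]
\end{proof}

\section{The exceptional observations}\label{App:exceptional}

\subsection{Proof of Proposition \ref{Prop:example}}\label{App:example}

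\begin{proof}
With $q=\exp(-\theta^{-2})$,
\[
\Sigma=\begin{pmatrix}1&q&q^4\\ q&1&q\\ q^4&q&1\end{pmatrix},
\qquad
\det\Sigma=(1-q^4)(1-q^2)^2,
\qquad
\Sigma y=(1-q^4)\,y .
\]
Hence $(\Sigma^{-1})_{22}=(1+q^4)/(1-q^2)^2\sim\theta^4/2$, and
$L_y(\theta)\propto1+q^2\geqslant1$. It remains to see that $\pi$ is not
integrable.

Let $\lambda_1\leqslant\lambda_2\leqslant\lambda_3$ be the eigenvalues of
$\Sigma'\Sigma^{-1}$, with mean $\bar\lambda$. Then
$\pi(\theta)^2=\sum_i(\lambda_i-\bar\lambda)^2\geqslant(\lambda_3-\lambda_1)^2/2$.
The ratio $\xi\trans\Sigma'\xi/\xi\trans\Sigma\xi$ always lies in
$[\lambda_1,\lambda_3]$. It equals $0$ at $\xi=(1,0,0)\trans$ and
$\frac{d}{d\theta}\log(1-q^4)$ at $\xi=y$. So
$\sqrt2\,\pi(\theta)\geqslant|\frac{d}{d\theta}\log(1-q^4)|$, and
$\log(1-q^4)\to-\infty$ as $\theta\to+\infty$.
\end{proof}

\subsection{A more precise formulation of Theorem \ref{Thm:main}}

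The next result replaces Theorem~A.5 of \citet{Mur21}. It is stated in terms of
polynomials, which are known to govern the small eigenvalues of kernel matrices
for large $\theta$ \citep{BU21}.

Let $\mathcal V_k\subset\R^n$ be spanned by the columns of $H$ and the vectors
$(P(x^{(1)}),\dots,P(x^{(n)}))\trans$, where $P$ ranges over the polynomials of
degree less than $k$. Then $\mathcal V_0\neq\R^n$, and $\mathcal V_n=\R^n$ by
Lagrange interpolation. Let $N$ be the largest integer such that
$\mathcal V_N\neq\R^n$.

\begin{prop}\label{Prop:explicit}
Put $k=N$ for Squared Exponential and Rational Quadratic kernels, and
$k=\min(N,\lfloor\nu\rfloor+1)$ for Mat\'ern kernels. The reference posterior is
proper for every $y\notin\mathcal V_k$.
\end{prop}

\begin{proof}
Choose $w\perp\mathcal V_k$ with $w\trans y=1$, and note that $w=WW\trans w$.
Let $v(\theta)$ be the smallest eigenvalue of $A_\theta$. The Cauchy--Schwarz
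inequality gives $1\leqslant(w\trans\Sigma_\theta w)(z\trans A_\theta^{-1}z)$,
and $\Tr A_\theta^{-1}\leqslant m/v(\theta)$. Hence
$\|R_\theta z\|^2\geqslant v(\theta)/(m\,w\trans\Sigma_\theta w)$. By
Theorem~\ref{Thm:main}, it is enough to show that
\begin{equation}\label{Eq:goal}
w\trans\Sigma_\theta w=O(v(\theta))\qquad\text{as }\theta\to+\infty .
\end{equation}

Let $G_s$ be the matrix with entries $\exp(-s\|x^{(i)}-x^{(j)}\|^2)$. We claim
that there are $c_1,c_2>0$ such that, for all $s>0$ and all unit vectors
$\xi\perp\mathcal V_0$,
\begin{equation}\label{Eq:gauss}
\xi\trans G_s\xi\geqslant c_1\min(s,1)^N,
\qquad
w\trans G_sw\leqslant c_2\min(s,1)^k .
\end{equation}
Since $G_s$ is positive definite, continuous in $s$, and tends to $I_n$ as
$s\to+\infty$, only small $s$ needs attention. Let $Z$ be standard Gaussian in
$\R^r$ and let $\varepsilon=\sqrt{2s}$. For $u\in\R^n$ and a multi-index
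$\alpha$, put $M_\alpha(u)=\sum_ju_j(x^{(j)})^\alpha$. Then
$(u\trans G_su)^{1/2}$ is the $L^2$ norm of
\[
\sum_{j=1}^nu_je^{\mathrm i\varepsilon\langle Z,x^{(j)}\rangle}
=\sum_{|\alpha|\leqslant N}\frac{(\mathrm i\varepsilon)^{|\alpha|}}{\alpha!}
M_\alpha(u)\,Z^\alpha+O\big(\varepsilon^{N+1}\|u\|\,\|Z\|^{N+1}\big).
\]
The monomials $Z^\alpha$ are linearly independent in $L^2$. So the norm of the
sum over $\alpha$ lies between two positive multiples of
$\max_{|\alpha|\leqslant N}\varepsilon^{|\alpha|}|M_\alpha(u)|$. For a unit
vector $\xi\perp\mathcal V_0$, the number
$\max_{|\alpha|\leqslant N}|M_\alpha(\xi)|$ is nonzero because
$\mathcal V_{N+1}=\R^n$, and by compactness it is bounded away from zero. For
$w$, we have $M_\alpha(w)=0$ whenever $|\alpha|<k$. This proves
\eqref{Eq:gauss}.

Each of the three kernels is a mixture $K(t)=\int e^{-st^2}\mu(ds)$. The measure
$\mu$ is the unit mass at $1$ for the Squared Exponential kernel,
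$\Gamma(\nu)^{-1}s^{\nu-1}e^{-s}\,ds$ for Rational Quadratic kernels, and
$\nu^\nu\Gamma(\nu)^{-1}s^{-\nu-1}e^{-\nu/s}\,ds$ for Mat\'ern kernels
\citep[10.32.10]{NIST10}. Thus $\Sigma_\theta=\int G_{s/\theta^2}\,\mu(ds)$. If
$k=N$, integrating \eqref{Eq:gauss} gives
$w\trans\Sigma_\theta w\leqslant(c_2/c_1)\,v(\theta)$. Otherwise the kernel is
Mat\'ern, $k>\nu$, and
\[
\theta^{2\nu}\Sigma_\theta=\frac{\nu^\nu}{\Gamma(\nu)}
\int_0^\infty G_s\,s^{-\nu-1}e^{-\nu/(s\theta^2)}\,ds .
\]
This shows that $\theta^{2\nu}v(\theta)$ is nondecreasing, while
$\theta^{2\nu}w\trans\Sigma_\theta w$ is at most a multiple of
$\int_0^\infty\min(s,1)^ks^{-\nu-1}\,ds<\infty$. So \eqref{Eq:goal} holds in
this case too.
\end{proof}

\end{document}
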